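\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\Two}{\mathsf{2}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\itf}{\operatorname{int}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\MTLd}{\mbox{MTL$^{\downarrow}$}}
\renewcommand{\phi}{\varphi}

\title{Complete Runtime Verification of Metric Temporal Properties over Out-of-order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Runtime Verification over Out-of-order Streams}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A monitor is complete if it outputs every verdict as soon as the messages it has received determine that verdict. Because the real-time logic MTL is undecidable, existing monitors either restrict the logic or give up completeness. We show that every formula of future MTL has a sound and complete monitor, even when messages can be delayed or lost. If the stream's disorder is bounded, the monitor needs only amortized logarithmic time per message. It cannot be computed from the formula, but a single algorithm is always sound and becomes complete after a number of messages that depends only on the formula. We also determine the limits of this result. With unbounded disorder, complete monitoring of a fixed formula can be EXPSPACE-complete. With freeze quantifiers, it is possible for one variable without metric constraints, and impossible once metric constraints or a second variable are added.
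\end{abstract}

\section{Introduction}

A runtime monitor reads messages that report a system's actions and announces whether a specification is fulfilled or violated. Its knowledge is always partial. The future is unknown, and if messages travel over unreliable channels, so are parts of the past. A verdict is \emph{determined} when all behaviors compatible with the received messages agree on it. Ideally, a monitor is \emph{sound}, meaning that it outputs only determined verdicts, and \emph{complete}, meaning that it outputs each of them at once. Such monitors are known for LTL~\cite{BLS} and for real-time logics that translate into timed automata, notably MITL~\cite{GKLZ-mon}.

For the real-time logic MTL~\cite{Koymans}, this ideal has seemed out of reach. Basin, Klaedtke, and Z\u{a}linescu~\cite{BKZ} formulate both requirements for out-of-order streams and for \MTLd, an extension of MTL with freeze quantifiers. They observe that a complete monitoring algorithm would decide satisfiability, which is undecidable already for MTL~\cite{OW-undec}. They therefore weaken completeness and evaluate formulas in Kleene's three-valued logic. This has a price. Suppose that every request must be granted exactly three time units later, and that any two grants must be more than one time unit apart. Requests at times $0$ and $0.5$ make a violation inevitable. Kleene evaluation does not notice this before time~$3$, and it may never notice it if the messages about the grants are lost.

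In this paper, we show that the undecidability of MTL costs only a constant. First, every MTL formula has a sound and complete monitor, under arbitrary message delay and loss. We use the logic of~\cite{BKZ} without data: future connectives with punctual and unbounded intervals, interpreted over infinite timed words with no bound on the event rate. The monitor's amortized time per message is $2^{O(\Delta)}\log n$. Here $n$ is the size of the stream, and $\Delta$ is roughly the length of the longest period in which the monitor's knowledge has recurring gaps.

Second, although no algorithm constructs these monitors, one algorithm converges to them. Given a formula~$\phi$, it is sound throughout, has the same time bound, and is complete from the $c_\phi$th message on. The number $c_\phi$ does not depend on the stream. The undecidability argument of~\cite{BKZ} shows only that $c_\phi$ has no computable bound.

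Third, we show where these results end. The factor $2^{O(\Delta)}$ cannot be made polynomial unless $\mathrm{P}=\mathrm{PSPACE}$. We also classify the fragments of \MTLd{} by their number of variables and the presence of metric constraints. Besides MTL, exactly the untimed one-variable fragment has complete monitors for all its formulas.

The idea behind our algorithm is the following. What the past demands of the future can be written as a finite word, ordered by the fractional parts of timestamps. Dropping part of a realizable demand leaves it realizable. By Higman's lemma, the realizable demands thus form a regular language. The monitor learns this language in the background. Meanwhile, it divides the observed time into blocks and describes all ways of filling a block's gaps by the runs of a finite automaton. New messages only eliminate runs, which keeps the updates cheap.

Our main contribution is the first sound and complete monitor for all of future MTL. To our knowledge, it is new even for in-order streams. The result concerns asymptotic complexity: its constants depend on the formula and can be very large.

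We proceed as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:demands} shows that the realizable demands are regular and can be learned. Section~\ref{sec:monitor} presents the monitor, and Section~\ref{sec:limits} the limits of complete monitoring. Sections~\ref{sec:related} and~\ref{sec:concl} cover related work and conclusions. The appendixes contain the remaining proofs.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Timed Words.}
Let $\Two:=\{\true,\false\}$, let $P$ be a finite set of propositions, and let $\Sigma:=\Two^P$. All times are rational. A \emph{timed word} is an infinite sequence $(\tau_0,a_0)(\tau_1,a_1)\dots$ over $\Q_{\geq0}\times\Sigma$ whose timestamps are strictly increasing and unbounded. We call the $\tau_i$ its \emph{events}. We view the word as a function $v$ with $v(\tau_i)=a_i$ and $v(\tau)=\varepsilon$ at all other times.

\paragraph{Metric Temporal Logic.}
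MTL formulas are given by
\[
\phi ::= \true \mid p \mid \neg\phi \mid \phi\vee\phi \mid \phi\until_I\phi\,,
\]
where $p\in P$ and $I$ is an interval with bounds in $\N\cup\{\infty\}$. Rational bounds are handled by changing the time unit. We omit $I$ if it is $[0,\infty)$. The formula $\alpha\until_I\beta$ holds at an event~$\sigma$ if there is an event $\tau>\sigma$ with $\tau-\sigma\in I$ such that $\beta$ holds at $\tau$ and $\alpha$ holds at all events strictly between $\sigma$ and~$\tau$. This strict connective defines the nonstrict one of~\cite{BKZ}, namely as $\alpha\wedge(\alpha\until_I\beta)$ with the additional disjunct $\beta$ if $0\in I$. It also defines ``next,'' which \cite{BKZ} omits for brevity, as $\nxt\psi:=\false\until\psi$. We write $\Diamond_I\psi:=\true\until_I\psi$ and $\Box_I\psi:=\neg\Diamond_I\neg\psi$. Both are strict.

\paragraph{Observations.}
We represent a monitor's knowledge as in~\cite{BKZ}. The initial \emph{observation} consists of the single \emph{gap} $[0,\infty)$. All other observations arise from it by finitely many of the following transformations.
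\begin{itemize}
\item[(T1)] A time in a gap becomes a \emph{time point}. The parts of the gap before and after it remain gaps.
\item[(T2)] A bounded gap is removed, that is, it is known to contain no event.
\item[(T3)] The values of some propositions at a time point become known.
\end{itemize}
For an observation $w$, let $w(\tau)$ be $\Sigma\cup\{\varepsilon\}$ if $\tau$ lies in a gap, the set of letters that agree with the known values if $\tau$ is a time point, and $\{\varepsilon\}$ otherwise. A \emph{completion} of $w$ is a timed word $v$ with $v(\tau)\in w(\tau)$ for all~$\tau$.\footnote{In particular, the time points of $w$ are events of $v$. The definition of refinement in~\cite{BKZ} leaves this implicit, but its proofs use it.} Since the last gap is unbounded, every observation has a completion.

\paragraph{Well-quasi-orders.}
We use two consequences of Higman's lemma~\cite{Higman,Haines}. Over a finite alphabet, every language that is closed under deleting letters is regular, and there is no infinite strictly decreasing chain of such languages. We also use Dickson's lemma: every infinite sequence in $\N^m$ has an element that is componentwise below or equal to a later one.

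\section{Demands on the Future}
\label{sec:demands}

We fix an MTL formula $\phi$. Let $\UU$ be the set of its subformulas of the form $\alpha\until_I\beta$, which we may assume to be nonempty. Let $k\geq1$ be an integer that is at least every finite interval bound in~$\phi$. We write $\dep(\psi)$ for the nesting depth of $\until$ in~$\psi$, and we put $H:=k\cdot\dep(\phi)$. Constants in $O$-notation depend only on~$\phi$.

\subsection{Demands}

Consider a timed word, a formula $\chi=\alpha\until_I\beta$ in $\UU$, an interval $J$, and $\sigma\in\Q\cup\{-\infty\}$. We define two truth values.
\begin{itemize}
\item $A_\chi(J)$ states that $\alpha$ holds at all events in $J$.
\item $R_\chi(\sigma,J)$ states that there is an event $\tau\in J$ with $\tau>\sigma$ and $\tau-\sigma\in I$ such that $\beta$ holds at $\tau$ and $\alpha$ holds at all events in $J\cap(\sigma,\tau)$.
\end{itemize}
For $\sigma=-\infty$, we read ``$\tau-\sigma\in I$'' as ``$I$ is unbounded.'' Thus $\chi$ holds at an event $\sigma$ iff $R_\chi(\sigma,[0,\infty))$. If the interval $J_2$ immediately follows $J_1$, then
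\begin{equation}
\label{eq:split}
R_\chi(\sigma,J_1\cup J_2)=R_\chi(\sigma,J_1)\vee\big(A_\chi(J_1\cap(\sigma,\infty))\wedge R_\chi(\sigma,J_2)\big).
\end{equation}
By the choice of $k$, we also have
\begin{equation}
\label{eq:old}
R_\chi(\sigma,[e,\infty))=R_\chi(-\infty,[e,\infty))\qquad\text{if }\sigma<e-k.
\end{equation}
Hence the part of a word from time $e$ on affects the earlier truth values only through $R_\chi(\sigma,[e,\infty))$, where $\sigma$ is $-\infty$ or an event in $[e-k,e)$. A demand prescribes such values, with $e$ shifted to~$0$.

\begin{definition}
A \emph{demand} is a pair $(\iota,g)$, where $\iota\in\Two^{\UU}$ and $g$ is a finite partial function from $[-k,0)$ to $\Two^{\UU}$. A timed word \emph{meets} the demand if
\[
\iota(\chi)=R_\chi(-\infty,[0,\infty))\quad\text{and}\quad g(\sigma)(\chi)=R_\chi(\sigma,[0,\infty)),
\]
for all $\chi\in\UU$ and $\sigma\in\dom g$. A demand is \emph{realizable} if some timed word meets it. Its \emph{restrictions} are obtained by restricting~$g$.
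\end{definition}

We encode demands as words. Consider more generally a vector $\iota$ together with an assignment of symbols to finitely many times in $[s,e)$, for integers $s<e$. We call the intervals $[r,r+1)$ with $r$ an integer \emph{rows}. The \emph{column} at $x\in[0,1)$ lists the symbols at $s+x,\,s+1+x,\dots,e-1+x$, with $\varepsilon$ where there is none. A \emph{folding} is a word $\iota\,c_0c_1\dots c_m$, where $c_j$ is the column at $x_j$ and $0=x_0<\dots<x_m<1$ include the positions of all nonempty columns. Its \emph{head} is $\iota\,c_0$.

The \emph{code} of a demand is its folding without empty columns outside the head. A set of codes is \emph{closed} if it is closed under deleting columns outside the head. There are finitely many heads. So closed sets are regular, and they have no infinite strictly decreasing chain. Let $Z$ be the set of codes of realizable demands.

\begin{theorem}
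\label{thm:regular}
A demand is realizable iff its code is in $Z$. The set $Z$ is closed and hence regular.
\end{theorem}
\begin{proof}
Call a map $\pi:\Q\to\Q$ a \emph{retiming} if it is an increasing bijection with $\pi(0)=0$ and $\pi(\tau+1)=\pi(\tau)+1$ for all~$\tau$. A retiming preserves how the difference of two times compares with any integer. It therefore maps timed words to timed words and preserves all truth values, including $A_\chi$ and~$R_\chi$. If two demands have the same code, then a piecewise linear retiming maps one to the other. This proves the first claim. Deleting a column from a code gives the code of a restriction, and a word that meets a demand meets all its restrictions. \qed
\end{proof}

\begin{example}
For the policy from the introduction, let a demand state that the spacing rule for grants is never violated from time $0$ on. Let it also require $\Diamond_{[3,3]}\mathit{grant}$ at two times in the same row. This demand is unrealizable, whatever else it contains. By Theorem~\ref{thm:regular}, for every formula, finitely many such patterns account for all unrealizable demands. \qed
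\end{example}

An automaton for $Z$ cannot be computed from~$\phi$; see Remark~\ref{rem:noncomputable} below. It can, however, be learned from above.

\begin{theorem}
\label{thm:learner}
There is a nonterminating algorithm, the \emph{learner}, that on input $\phi$ outputs automata for a finite sequence of regular sets $Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_m$, where $Y_0$ is the set of all codes and $Y_m=Z$.
\end{theorem}

The proof is in Appendix~\ref{app:learner}. It expresses $Z$ as a nested fixed point and enumerates regular invariants that approximate it.

\subsection{Frames}

A frame is a guess of a bounded piece of a timed word, of the truth values in that piece, and of the contribution of the future.

\begin{definition}
Let $s<e$ be integers. A \emph{frame} on $[s,e)$ consists of a vector $\iota\in\Two^{\UU}$ and finitely many \emph{marks} in $[s,e)$, each of which is an \emph{event} or a \emph{ghost}. A mark $\sigma$ has a \emph{tail} $f(\sigma)\in\Two^{\UU}$ and a \emph{label} $\lambda(\sigma)$, which assigns truth values to the subformulas of $\phi$ and respects $\true$, $\neg$, and~$\vee$.

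The frame is either \emph{flat} or, if $e-s>H$, possibly \emph{staggered}. The \emph{horizon} $e_\chi$ of $\chi\in\UU$ is $e$ in a flat frame and $e-k(\dep(\chi)-1)$ in a staggered frame. The frame is \emph{consistent} if, for all $\chi\in\UU$ and all marks $\sigma<e_\chi$,
\begin{itemize}
\item[(C1)] $\lambda(\sigma)(\chi)=R_\chi(\sigma,[s,e_\chi))\vee\big(A_\chi((\sigma,e_\chi))\wedge f(\sigma)(\chi)\big)$, and
\item[(C2)] $f(\sigma)(\chi)=\iota(\chi)$ if $\sigma<e_\chi-k$.
\end{itemize}
Here $A_\chi$ and $R_\chi$ range over the frame's events, not its ghosts, and read the values of subformulas from the labels.
\end{definition}

Ghosts are needed only for the learner. The \emph{demand of} a flat frame is $(\iota,g)$, where $g(\sigma-e):=f(\sigma)$ for the marks $\sigma\geq e-k$.

A staggered frame needs only a constant amount of information about the future. Let $h_\chi:=H-k(\dep(\chi)-1)$. The \emph{interface} of a timed word $v$ at an integer $s$ is the vector $\itf_v(s)\in\Two^{\UU}$ given by
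\[
\itf_v(s)(\chi):=R_\chi(-\infty,[s+h_\chi,\infty)).
\]
The \emph{left interface} of a frame with $e-s\geq H$ maps $\chi$ to
\[
R_\chi(-\infty,[s+h_\chi,e_\chi))\vee\big(A_\chi([s+h_\chi,e_\chi))\wedge\iota(\chi)\big).
\]

We say that a frame \emph{fits} a timed word $v$ if the following hold. It has no ghosts, and its events are those of $v$ in $[s,e)$, with the same values of the propositions. If it is flat, then the part of $v$ from $e$ on, shifted to~$0$, meets its demand. If it is staggered, then $\iota=\itf_v(e-H)$.

\begin{lemma}
\label{lem:fit}
Let $v$ be a timed word.
\begin{enumerate}
\item[(a)] Some consistent flat frame on $[s,e)$ fits $v$. If $e-s>H$, so does some consistent staggered frame.
\item[(b)] If a consistent frame fits $v$, then $\lambda(\sigma)(\phi)$ is the truth value of $\phi$ at $\sigma$ in $v$, for all its events $\sigma$ if it is flat, and for its events $\sigma<e-H$ if it is staggered. Its left interface, if defined, is $\itf_v(s)$.
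\end{enumerate}
\end{lemma}

Frames have foldings, where a mark's symbol consists of its kind, label, and tail. Consistency can be checked column by column.

\begin{lemma}
\label{lem:automaton}
For $s<e$ and either kind of frame, one can construct in time $2^{O(e-s)}$ a nondeterministic finite automaton that accepts exactly the foldings of the consistent frames on $[s,e)$. Its states have $O(e-s)$ bits, and its transitions can be tested in time polynomial in $e-s$. In an accepting run, the state after the letter $\iota$ determines the left interface.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:frames}.

\section{Monitoring Algorithm}
\label{sec:monitor}

\subsection{Correctness Requirements}

A \emph{monitor} is an algorithm that works in iterations. In iteration $i$, it receives a message that describes finitely many transformations (T1)--(T3). These turn the observation $w_{i-1}$ into $w_i$, where $w_0$ is the initial observation. It then outputs a finite set of \emph{verdicts} $(\tau,b)\in\Q_{\geq0}\times\Two$.

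\begin{definition}
An observation $w$ \emph{determines} the verdict $(\tau,b)$ if $\tau$ is a time point of $w$ and $\phi$ has the value $b$ at $\tau$ in every completion of~$w$. A monitor for $\phi$ is \emph{sound} if every verdict output in an iteration $i$ is determined by~$w_i$. It is \emph{complete at iteration $i$} if every verdict determined by $w_i$ is output in some iteration $j\leq i$. It is \emph{complete} if it is complete at all iterations. These conditions must hold for all message sequences.
\end{definition}

These are the strong requirements of~\cite[Appendix~A.2]{BKZ}, stated for one formula at a time. They concern the verdicts at all time points, not just the first.

We measure the disorder of an observation $w$ as follows. Let $T(w)$ be the least positive integer above all time points of~$w$. A \emph{cut} is a number $s\in\N$ such that $w(\tau)$ is a singleton for all $\tau\in[s,s+H)$. A cut remains a cut in later observations, and it satisfies $s+H<T(w)$. The cuts divide $[0,T(w))$ into \emph{blocks} $[s,s')$. The \emph{width} of $w$ is the length of its longest block.

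If everything more than $d$ time units before the latest time point is known, then the width is at most $d+H+2$. In particular, in-order streams have constant width. A lost message leaves a gap forever, but it lengthens only the block around it.

We count time on a random-access machine that can compare timestamps and split them into integer and fractional parts at unit cost.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(i)] Every MTL formula has a sound and complete monitor.
\item[(ii)] There is one algorithm that, given any MTL formula $\phi$, is a sound monitor for $\phi$ and is complete at every iteration $i\geq c_\phi$. The number $c_\phi$ depends only on~$\phi$.
\end{enumerate}
Both monitors process a sequence of messages with $N$ transformations and timestamps below $T$ in total time $2^{O(\Delta)}\,n\log n$, where $n=N+T+1$ and $\Delta$ is the largest width of the observations~$w_i$.
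\end{theorem}

\begin{remark}
\label{rem:noncomputable}
No computable function bounds $c_\phi$. Otherwise, we could create a time point at $1$ with unknown propositions, followed by sufficiently many time points in $(0,1)$. The monitor would then output $(1,\false)$ iff $\phi$ is unsatisfiable, contradicting~\cite{OW-undec}. The monitor in~(i) is built from an automaton for $Z$, so this automaton is not computable either. \qed
\end{remark}

\subsection{Monitoring Algorithm}

The algorithm uses a regular set $Y\supseteq Z$. For (i), $Y$ is $Z$. For (ii), $Y$ is the latest output of the learner, which is run for one machine step per iteration.

\subsubsection{Monitor State.}
Each block of the current observation $w$ has a \emph{window}. The window of the last block is the block itself, and we consider flat frames on it. The window of any other block $[s,s')$ is $[s,s'+H)$, and we consider staggered frames on it.

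From right to left, we define the \emph{admissible} frames of each block and a set $F(s)\subseteq\Two^{\UU}$ for each cut~$s$. An admissible frame is consistent and has no ghosts. At each time $\tau$ in the window, the letter of its event, or $\varepsilon$ if there is none, belongs to $w(\tau)$. Furthermore,
\begin{itemize}
\item for the last block, the code of the frame's demand is in $Y$, and
\item for any other block $[s,s')$, the frame's vector $\iota$ is in $F(s')$.
\end{itemize}
We call $Y$, respectively $F(s')$, the block's \emph{parameter}. The set $F(s)$ consists of the left interfaces of the admissible frames of the block that starts at~$s$.

The monitor outputs $(\tau,b)$ as soon as all admissible frames of the block that contains the time point $\tau$ have $\lambda(\tau)(\phi)=b$.

\subsubsection{Main Procedure.}
Each iteration consists of the following steps.
\begin{enumerate}
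\item Apply the message to the observation. Update $T(w)$, the cuts, and the blocks. For (ii), also advance the learner.
\item Visit the affected blocks from right to left. If a block is new or its parameter has changed, build its data structure from scratch. Otherwise, update it with the transformations that meet its window.
\item After visiting a block that starts at a cut $s$, recompute $F(s)$. If this set has changed, then the block to the left is affected.
\item Output the new verdicts.
\end{enumerate}

\subsubsection{Data Structure.}
For a block, we take the automaton of Lemma~\ref{lem:automaton} for its window. For the last block, we form the product with an automaton for~$Y$. The latter reads the code of the frame's demand off the folding: it keeps the tails in the last $k$ rows and skips the columns outside the head that thereby become empty.

Let $0=x_0<\dots<x_m$ be $0$ and the fractional parts of the time points in the window. The block's \emph{slices} are
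\[
\{x_0\},\ (x_0,x_1),\ \{x_1\},\ \dots,\ \{x_m\},\ (x_m,1),
\]
preceded by an initial slice for the letter~$\iota$. They are kept in a linked list and a balanced search tree. Finite endpoints of gaps are time points or $0$, so $w$ is constant on $r+S$ for each row $[r,r+1)$ and slice~$S$. We call this value a \emph{cell} of~$S$. A column is \emph{allowed} in $S$ if it has no ghosts and each of its entries agrees with the corresponding cell.

Each slice has a relation on states. For a singleton, it consists of the transitions on allowed columns. For an open interval, it is the reflexive-transitive closure of these transitions. For the initial slice, it consists of the transitions on the vectors in $F(s')$, or on all vectors in the last block.

Every admissible frame has a folding that includes the columns at $x_0,\dots,x_m$. Conversely, any finite sequence of allowed columns can be placed in an open slice. Hence the paths through all slices from the initial state to a final state correspond to the accepting runs on such foldings of admissible frames.

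At each boundary of a slice, we store a \emph{forward set} of the states reachable from the left end, and a \emph{backward set} of the states from which a final state at the right end is reachable. The set $F(s)$ is read off the states that lie in both sets after the initial slice. The possible labels of a time point with fractional part $x_j$ are read off the allowed transitions from the forward set before $\{x_j\}$ to the backward set after it.

For an update, (T1) first splits an open slice into three if the fractional part is new. The three slices inherit the old cells, and the sets at the two new boundaries initially contain all states. Then (T1) and (T3) shrink one cell, and (T2) shrinks the cells covered by the gap. Whenever a slice is created, or its relation or the forward set before it changes, we intersect the forward set after it with the image of the one before it. Backward sets are treated symmetrically. We reexamine the time points of a slice whenever its cells or its adjacent sets change.

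\subsubsection{Correctness.}
The following lemma shows that the algorithm is sound whenever $Y\supseteq Z$ and complete whenever $Y=Z$. Say that a frame for a block $[s,s')$ \emph{reports} a completion $v$ if it labels the block's time points with the truth values of $\phi$ in $v$ and, if $s$ is a cut, its left interface is $\itf_v(s)$.

\begin{lemma}
\label{lem:correct}
Consider any block of $w$. If $Y\supseteq Z$, then every completion of $w$ is reported by some admissible frame. If $Y=Z$, then every admissible frame reports some completion of~$w$.
\end{lemma}

Appendix~\ref{app:main} proves this lemma and Theorem~\ref{thm:main}.

\begin{remark}
If all intervals in $\phi$ are bounded, then the complete monitor is computable from $\phi$, and no learner is needed. In this case, every interface is the constant vector $\false$. We can thus give the last block the window $[s,T(w)+H)$, staggered frames, and this vector. Each admissible frame then fits every completion that has its events, and Lemma~\ref{lem:fit} applies. \qed
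\end{remark}

\section{Limits of Complete Monitoring}
\label{sec:limits}

\paragraph{Unbounded Disorder.}
For a fixed formula, the \emph{verdict problem} asks whether a given observation determines a given verdict.

\begin{theorem}
\label{thm:expspace}
For every MTL formula, the verdict problem is in $\mathrm{EXPSPACE}$, and it is in $\mathrm{PSPACE}$ if timestamps are written in unary. In both cases, there is a formula for which the problem is complete for the class.
\end{theorem}

With unary timestamps, $n$ and $\Delta$ are polynomial in the input size. So the time bound in Theorem~\ref{thm:main} cannot be polynomial in $n$ and $\Delta$ unless $\mathrm{P}=\mathrm{PSPACE}$. The hardness is caused by the gaps, since in-order streams for the same formula are monitored in time $O(n\log n)$.

\paragraph{Data Values.}
In \MTLd~\cite{BKZ}, a letter assigns a relation over the data domain to each predicate symbol and a data value to each of finitely many registers. We take $\N$ as the domain. Atoms have the form $p(x_1,\dots,x_m)$. The formula ${\downarrow^r}x.\,\psi$ evaluates $\psi$ with $x$ bound to the current value of the register~$r$. Variables may be rebound. Transformation (T3) now reveals register values and finite relations. A formula is \emph{untimed} if all its intervals are $[0,\infty)$.

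\begin{theorem}
\label{thm:data}
\begin{enumerate}
\item[(i)] Every closed untimed \MTLd{} formula with at most one variable has a sound and complete monitor.
\item[(ii)] Each of the following logics has a closed formula for which no sound monitor outputs every determined verdict: \MTLd{} with one variable, untimed \MTLd{} with two variables, and MTL with the past connective ``exactly one time unit ago.'' This holds even if verdicts may be delayed arbitrarily and all messages arrive in order.
\end{enumerate}
\end{theorem}

Table~\ref{tab:frontier} shows the resulting classification. In particular, for \MTLd{} as a whole, some weakening of completeness as in~\cite{BKZ} is unavoidable even for fixed formulas. Both theorems are proved in Appendix~\ref{app:limits}.

\begin{table}[t]
\caption{Does every formula in the fragment have a sound and complete monitor?}
\label{tab:frontier}
\centering
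\begin{tabular}{l@{\quad}|@{\quad}c@{\quad}c@{\quad}c}
 & no variables & one variable & two or more variables\\ \hline
untimed & yes & yes & no\\
metric & yes & no & no
\end{tabular}
\end{table}

\section{Related Work}
\label{sec:related}

The nearest work is that of Basin, Klaedtke, and Z\u{a}linescu~\cite{BKZ,BKZ-journal}, from which we take the observations and the correctness requirements. Their monitor handles all of \MTLd{} and is complete with respect to Kleene evaluation. Ours handles smaller logics but is complete with respect to the Boolean semantics. Their impossibility argument concerns one algorithm that is complete for all formulas from the first iteration on, so it is consistent with Theorem~\ref{thm:main}.

Bauer et al.~\cite{BLS} construct complete monitors for LTL and an event-clock logic. Grosen et al.~\cite{GKLZ-mon} do so for properties given by timed automata for the property and its complement, which includes MITL. Their approach has been extended to communication delays~\cite{FGLZ} and partial observability~\cite{CGLTZ}. It does not cover punctual constraints in general. In~\cite{GKLZ-able}, they show that the monitoring function of timed automata is uncomputable when the automaton is part of the input, and they raise the question for fixed automata. We settle the corresponding question for MTL.

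Monitors for full MTL, such as that of Thati and Ro\c{s}u~\cite{TR}, do not decide whether the pending obligations can be fulfilled. Ho et al.~\cite{HOW} detect the so-called informative prefixes and leave the detection of all good and bad prefixes as future work. Amara et al.~\cite{Amara} identify formulas for which every violation or satisfaction is eventually detected, which is a different notion of completeness. For first-order temporal logics, the undecidability of the prefix problem is known~\cite{CN,BKV}. Theorem~\ref{thm:data} locates this boundary within \MTLd.

Our proofs build on several known ideas. Ouaknine and Worrell~\cite{OW-finite} and Lasota and Walukiewicz~\cite{LW} order clock values by their fractional parts and apply Higman's lemma. Reading a bounded stretch of time column by column goes back to~\cite{BMOW,ORW}. Our hardness proof adapts the doubling and halving construction of Bouyer et al.~\cite{BMOW} to a fixed formula. Regular sets that cannot be computed are familiar from lossy channel systems~\cite{CFP,Mayr}, and the enumeration of regular invariants is due to Pachl~\cite{Pachl}. Fellows and Langston~\cite{FL} learn unknown obstruction sets in graph algorithms. Demri and Lazi\'c~\cite{DL} show that satisfiability of one-register freeze LTL over infinite words is co-recursively enumerable, by a fixed-point argument related to that in Appendix~\ref{app:learner}. They also show that a second register or past connectives make even finite satisfiability undecidable. Our proof of Theorem~\ref{thm:data}(i) uses their counting abstraction and the standard tree search for well-structured systems~\cite{FS}.

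\section{Conclusion}
\label{sec:concl}

We have shown that every MTL formula can be monitored soundly and completely over unreliable channels, in amortized logarithmic time when the disorder is bounded. Undecidability only forces an initial phase whose length is unknown but independent of the stream. We have also identified the fragments of \MTLd{} for which complete monitors exist.

We have not implemented the algorithm, and its exhaustive learner is not meant to be practical. However, soundness requires only some regular superset of $Z$, so any method for finding regular invariants can take the learner's place. It remains open whether nonpunctual past connectives can be added, and whether the untimed one-variable fragment admits a learner as well.

\begin{thebibliography}{99}
\bibitem{Amara} M.~Amara, M.~A. Foughali, G.~Bernardi, A.~Francalanza, and N.~Ordo\~no Wallig. On the monitorability of linear-time timed logics. arXiv:2611.25276, 2026.
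\bibitem{BKZ} D.~Basin, F.~Klaedtke, and E.~Z\u{a}linescu. Runtime verification of temporal properties over out-of-order data streams. In \emph{CAV}, 2017. Full version: arXiv:1707.05555.
\bibitem{BKZ-journal} D.~Basin, F.~Klaedtke, and E.~Z\u{a}linescu. Runtime verification over out-of-order streams. \emph{ACM Trans. Comput. Log.}, 21(1), 2020.
\bibitem{BKV} A.~Bauer, J.-C. K\"uster, and G.~Vegliach. The ins and outs of first-order runtime verification. \emph{Form. Methods Syst. Des.}, 46(3), 2015.
\bibitem{BLS} A.~Bauer, M.~Leucker, and C.~Schallhart. Runtime verification for LTL and TLTL. \emph{ACM Trans. Softw. Eng. Methodol.}, 20(4), 2011.
\bibitem{BMOW} P.~Bouyer, N.~Markey, J.~Ouaknine, and J.~Worrell. The cost of punctuality. In \emph{LICS}, 2007.
\bibitem{CFP} G.~C\'ec\'e, A.~Finkel, and S.~Purushothaman Iyer. Unreliable channels are easier to verify than perfect channels. \emph{Inf. Comput.}, 124(1), 1996.
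\bibitem{CN} J.~Chomicki and D.~Niwi\'nski. On the feasibility of checking temporal integrity constraints. \emph{J. Comput. Syst. Sci.}, 51(3), 1995.
\bibitem{CGLTZ} A.~Cimatti, T.~M. Grosen, K.~G. Larsen, S.~Tonetta, and M.~Zimmermann. Exploiting assumptions for effective monitoring of real-time properties under partial observability. In \emph{SEFM}, 2024.
\bibitem{DL} S.~Demri and R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.}, 10(3), 2009.
\bibitem{FL} M.~R. Fellows and M.~A. Langston. On search, decision, and the efficiency of polynomial-time algorithms. \emph{J. Comput. Syst. Sci.}, 49(3), 1994.
\bibitem{FS} A.~Finkel and P.~Schnoebelen. Well-structured transition systems everywhere! \emph{Theor. Comput. Sci.}, 256, 2001.
\bibitem{FGLZ} M.~Fr\"anzle, T.~M. Grosen, K.~G. Larsen, and M.~Zimmermann. Efficient runtime verification of real-time systems under parametric communication delays. arXiv:2404.18282.
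\bibitem{GKLZ-mon} T.~M. Grosen, S.~Kauffman, K.~G. Larsen, and M.~Zimmermann. Efficient monitoring of timed properties. arXiv:2206.14590. Preliminary version in \emph{FORMATS}, 2022.
\bibitem{GKLZ-able} T.~M. Grosen, S.~Kauffman, K.~G. Larsen, and M.~Zimmermann. Time for timed monitorability. In \emph{CONCUR}, 2025. arXiv:2504.10008.
\bibitem{Haines} L.~H. Haines. On free monoids partially ordered by embedding. \emph{J. Comb. Theory}, 6(1), 1969.
\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.}, s3-2, 1952.
\bibitem{HOW} H.-M. Ho, J.~Ouaknine, and J.~Worrell. On the expressiveness and monitoring of metric temporal logic. \emph{Log. Methods Comput. Sci.}, 15(2), 2019.
\bibitem{Koymans} R.~Koymans. Specifying real-time properties with metric temporal logic. \emph{Real-Time Syst.}, 2(4), 1990.
\bibitem{LW} S.~Lasota and I.~Walukiewicz. Alternating timed automata. \emph{ACM Trans. Comput. Log.}, 9(2), 2008.
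\bibitem{Mayr} R.~Mayr. Undecidable problems in unreliable computations. \emph{Theor. Comput. Sci.}, 297, 2003.
\bibitem{ORW} J.~Ouaknine, A.~Rabinovich, and J.~Worrell. Time-bounded verification. In \emph{CONCUR}, 2009.
\bibitem{OW-undec} J.~Ouaknine and J.~Worrell. On metric temporal logic and faulty Turing machines. In \emph{FoSSaCS}, 2006.
\bibitem{OW-finite} J.~Ouaknine and J.~Worrell. On the decidability and complexity of metric temporal logic over finite words. \emph{Log. Methods Comput. Sci.}, 3(1), 2007.
\bibitem{Pachl} J.~K. Pachl. Protocol description and analysis based on a state transition model with channel expressions. In \emph{PSTV}, 1987.
\bibitem{TR} P.~Thati and G.~Ro\c{s}u. Monitoring algorithms for metric temporal logic specifications. \emph{Electron. Notes Theor. Comput. Sci.}, 113, 2005.
\end{thebibliography}

\appendix

\section{Additional Details on Frames and Demands}
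\label{app:frames}

\subsection{Proof of Lemma~\ref{lem:fit}}

For (a), label the events of $v$ with the true values. Put $f(\sigma)(\chi):=R_\chi(\sigma,[e_\chi,\infty))$ and $\iota(\chi):=R_\chi(-\infty,[e_\chi,\infty))$, evaluated in~$v$. Then (C1) is \eqref{eq:split} and (C2) is~\eqref{eq:old}. The frame fits $v$ by construction. In the staggered case, this uses $e_\chi=e-H+h_\chi$.

For (b), we show by induction on $\psi$ that $\lambda(\sigma)(\psi)$ is the truth value of $\psi$ at~$\sigma$. We claim this for all events $\sigma$ of a flat frame, and for the events $\sigma<e-k\dep(\psi)$ of a staggered frame. Propositions and Boolean connectives are immediate.

Let $\psi=\chi=\alpha\until_I\beta$. In both cases, the induction hypothesis covers $\alpha$ and $\beta$ on $[s,e_\chi)$. So $A_\chi$ and $R_\chi$ have the same values in the frame and in $v$ on subintervals of $[s,e_\chi)$. Since the frame fits $v$, we have $\iota(\chi)=R_\chi(-\infty,[e_\chi,\infty))$ in~$v$. By (C1) and \eqref{eq:split}, it suffices to show that $f(\sigma)(\chi)=R_\chi(\sigma,[e_\chi,\infty))$.

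For $\sigma<e_\chi-k$, this follows from (C2) and~\eqref{eq:old}. That covers all claimed events of a staggered frame, because $e_\chi-k=e-k\dep(\chi)$. For the remaining events of a flat frame, it holds because the frame's demand is met. Finally, \eqref{eq:split} with $\sigma=-\infty$ shows that the left interface is $\itf_v(s)$. \qed

\subsection{Proof of Lemma~\ref{lem:automaton}}

For $\chi=\alpha\until_I\beta$, let $B_\chi(J)$ state that some event in $J$ satisfies $\beta$ and all earlier events in $J$ satisfy~$\alpha$. The \emph{summary} of $J$ is the tuple of the pairs $(A_\chi(J),B_\chi(J))$, for $\chi\in\UU$. The summary of two adjacent intervals is the componentwise product of their summaries under
\[
(A,B)\cdot(A',B'):=\big(A\wedge A',\ B\vee(A\wedge B')\big).
\]
Summaries thus form a monoid of constant size. An interval without events has the neutral summary~$1$.

Apart from the initial state, a state holds $\iota$, a bit that records whether a column has been read, and two summaries $p_r$ and $q_r$ for each row~$r$. On reading $\iota$, the automaton sets $p_r:=1$ and guesses~$q_r$. On reading a column whose entry in row $r$ has the summary $\mu_r$, it sets $p_r':=p_r\mu_r$ and guesses $q_r'$ with $q_r=\mu_rq_r'$. A state is final if a column has been read and all $q_r$ are~$1$.

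Consider an accepting run at the moment when it reads the column at~$x$. Then $p_r$, $\mu_r$, and $q_r'$ are the summaries of $[r,r+x)$, $\{r+x\}$, and $(r+x,r+1)$, respectively. Let $\sigma<e_\chi$ be a mark in this column. Put $J_2:=(\sigma+I)\cap(\sigma,e_\chi)$, and let $J_1$ be the part of $(\sigma,e_\chi)$ before $\sigma+I$. Then
\[
R_\chi(\sigma,[s,e_\chi))=A_\chi(J_1)\wedge B_\chi(J_2).
\]
The endpoints of $J_1$, $J_2$, and $(\sigma,e_\chi)$ are integers or have the fractional part~$x$. Each of these intervals is therefore a concatenation of pieces of the three kinds above, and the pattern depends only on $\chi$ and the row of~$\sigma$. Hence (C1) and (C2) are conditions on the transition, and we keep only the transitions that satisfy them.

After the letter $\iota$, the $q_r$ of an accepting run are the summaries of the whole rows. They determine the left interface, since $R_\chi(-\infty,J)$ is $B_\chi(J)$ if $I$ is unbounded and $\false$ otherwise. The size bounds are immediate. \qed

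\subsection{Proof of Theorem~\ref{thm:learner}}
\label{app:learner}

A \emph{step} is a consistent flat frame on $[-k,1)$ whose events lie in $[0,1)$ and whose ghosts lie in $[-k,0)$. Its \emph{target} is its demand. Its \emph{sources} are the demands $(\iota^-,g)$, where
\begin{equation}
\label{eq:source}
\iota^-(\chi):=R_\chi(-\infty,[0,1))\vee\big(A_\chi([0,1))\wedge\iota(\chi)\big)
\end{equation}
and $g$ is any restriction of the map that sends each ghost to its label on~$\UU$. A \emph{path} is a sequence of steps in which each target is a source of the next step.

We distinguish the following \emph{classes} of steps. The class $G_0$ consists of the steps with an event. For $\chi\in\UU$, the class $G_\chi$ consists of the steps in which $\iota^-(\chi)$ is false or $R_\chi(-\infty,[0,1))$ is true. An infinite path is \emph{fair} if it contains infinitely many steps of every class.

\begin{lemma}
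\label{lem:fair}
A demand is realizable iff it is a source of the first step of a fair path. In this case, the path can be chosen so that all its targets are realizable.
\end{lemma}
\begin{proof}
We number steps from $0$ and view step $j$ as shifted by $j$, so that its events lie in $[j,j+1)$.

Let $v$ meet the demand. Step $j$ has the events of $v$ in $[j,j+1)$, with their true labels. Its ghosts are the times in the domain of the previous target, or of the given demand if $j=0$. A ghost $\sigma$ is labeled with the values $R_\chi(\sigma,[j,\infty))$. The tails are $R_\chi(\sigma,[j+1,\infty))$, and $\iota(\chi)$ is $R_\chi(-\infty,[j+1,\infty))$. By \eqref{eq:split} and \eqref{eq:old}, these steps form a path, and the suffixes of $v$ meet its targets.

The class $G_0$ occurs infinitely often because $v$ is infinite. If $R_\chi(-\infty,[j,\infty))$ is false, then step $j$ is in $G_\chi$. Otherwise, its witness lies in some row $m\geq j$, and step $m$ is in $G_\chi$. So the path is fair.

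Conversely, take a fair path. Its events form a timed word $v$, since each row has finitely many events and $G_0$ occurs infinitely often. We show by induction on subformulas that the labels of events are the truth values in~$v$. Let $\chi=\alpha\until_I\beta$, and assume the claim for $\alpha$ and~$\beta$. Let $\iota_j$ be the vector of the sources of step~$j$.

We first show that $\iota_j(\chi)=R_\chi(-\infty,[j,\infty))$. If the right-hand side is true, then \eqref{eq:source} gives $\iota_j(\chi)=\true$, by going back from the witness's row. Now let $\iota_j(\chi)$ be true, and let $m\geq j$ be the first step in~$G_\chi$. By \eqref{eq:source}, $A_\chi$ holds on the rows $j,\dots,m-1$, and $\iota_m(\chi)$ is true. So $R_\chi(-\infty,[m,m+1))$ holds, and with it $R_\chi(-\infty,[j,\infty))$.

Next we show that every mark $\sigma$ of every step $j$ has $\lambda(\sigma)(\chi)=R_\chi(\sigma,[j,\infty))$. We use downward induction on $j-\lfloor\sigma\rfloor\in\{0,\dots,k\}$. By (C1) and \eqref{eq:split}, it suffices to show that the tail of $\sigma$ at $\chi$ is $R_\chi(\sigma,[j+1,\infty))$. If $\sigma<j+1-k$, this follows from (C2), \eqref{eq:old}, and the previous paragraph. Otherwise, $\sigma$ is a ghost of step $j+1$ whose label is this tail, and the induction hypothesis applies.

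For events, this proves the claim for~$\chi$. For $\iota_0$ and the ghosts of step~$0$, it shows that $v$ meets the sources of step~$0$. \qed
\end{proof}

For a class $G$ and a set $Y$ of codes, let $\Pre_G(Y)$ be the set of codes of sources of the steps in $G$ whose target has its code in~$Y$. Define $\Pre(Y)$ in the same way using all steps. These operators are monotone and have three further properties.
\begin{enumerate}
\item Their values are closed sets, because a restriction of a source is a source.
\item They effectively map regular sets to regular sets. By the construction in Lemma~\ref{lem:automaton}, the foldings of the steps in $G$ form an effectively regular language. The codes of the target and of the sources are obtained from a folding by finite-state transductions.
\item If the code of a demand is in $\Pre_G(Y)$, then the demand itself is a source of a step in $G$ whose target has its code in $Y$. The same holds for $\Pre$. This is because retimings map steps to steps and preserve classes and codes.
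\end{enumerate}

Let $\Psi_G(Y):=\bigcup_{j\geq0}\Pre^j(\Pre_G(Y))$. This set is closed and hence regular. It is the least set $V$ with
\begin{equation}
\label{eq:test}
\Pre_G(Y)\cup\Pre(V)\subseteq V.
\end{equation}
Let $Z_0$ be the set of all codes, and let $Z_{j+1}:=\bigcap_G\Psi_G(Z_j)$. By monotonicity, these closed sets decrease. So $Z_{m+1}=Z_m$ for some~$m$. From any demand with its code in $Z_m$ and for any class $G$, property~3 yields a finite path that ends with a step in $G$ whose target has its code in~$Z_m$. Cycling through the classes gives a fair path. Thus $Z_m\subseteq Z$ by Lemma~\ref{lem:fair}. The same lemma shows that $Z\subseteq\Psi_G(Z)$ for each~$G$.

The learner starts with $Y:=Z_0$. It enumerates all pairs of a regular set $V$ of codes and a class $G$, each pair infinitely often. If \eqref{eq:test} holds and $Y\not\subseteq V$, it replaces $Y$ by $Y\cap V$ and outputs this set. Both tests are decidable by property~2.

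The invariant $Z\subseteq Y$ is preserved, since \eqref{eq:test} implies $Z\subseteq\Psi_G(Z)\subseteq\Psi_G(Y)\subseteq V$. Once $Y\subseteq Z_j$, each pair $(\Psi_G(Z_j),G)$ satisfies \eqref{eq:test} whenever it is considered. So $Y\subseteq Z_{j+1}$ holds after finitely many further steps. Eventually $Y\subseteq Z_m\subseteq Z$. Then $Y=Z$, and $Y$ never changes again. \qed

\section{Soundness, Completeness, and Running Time}
\label{app:main}

\subsection{Proof of Lemma~\ref{lem:correct}}

We prove both claims by induction over the blocks from right to left.

Let $Y\supseteq Z$, and let $v$ be a completion. Lemma~\ref{lem:fit}(a) gives a consistent frame on the block's window that fits~$v$. It reports $v$ by Lemma~\ref{lem:fit}(b). For the last block, its demand is realizable. For another block $[s,s')$, its vector is $\itf_v(s')$, which is in $F(s')$ by the induction hypothesis. So the frame is admissible.

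Now let $Y=Z$, and take an admissible frame. By Lemma~\ref{lem:fit}(b), it suffices to find a completion $v$ that the frame fits.

For the last block $[s,T(w))$, the frame's demand is realizable by Theorem~\ref{thm:regular}. Let $v$ consist of any completion's part before $s$, followed by the frame's events, followed by a word that meets the demand, shifted by $T(w)$. This is a completion, since $[T(w),\infty)$ lies in the last gap.

For another block $[s,s')$, the induction hypothesis gives a completion $u$ with $\iota=\itf_u(s')$. Let $v$ be $u$ with its part in $[s,s')$ replaced by the frame's events in this interval. Then $v$ is a completion. Since $s'$ is a cut, the frame agrees with $u$, and hence with $v$, on $[s',s'+H)$. Truth values depend only on the present and the future, so $\itf_v(s')=\itf_u(s')$. Thus the frame fits~$v$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

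\paragraph{Correctness.}
We first check that updates restore the exact forward and backward sets. An update only shrinks the relations of slices. When an open slice is split, the three new relations compose to a subset of the old one, which is reflexive and transitive. So the true sets at the old boundaries can only shrink, and the stored sets remain supersets of the true ones throughout the propagation. When the propagation stops, each stored forward set is contained in the image of its predecessor. By induction along the slices, it equals the true set. The same holds for backward sets.

Blocks are visited from right to left and rebuilt when their parameter changes. At the end of each iteration, all data structures are therefore exact for the current $w$ and~$Y$. By Lemma~\ref{lem:correct}, the monitor is sound, and it is complete at every iteration in which $Y=Z$. For (i), these are all iterations. For (ii), let $c_\phi$ be the number of machine steps after which the learner has output~$Z$. The learner does not read the messages, so $c_\phi$ depends only on~$\phi$.

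\paragraph{Maintaining the Blocks.}
We store the gaps and time points in a search tree. For each row below $T(w)$, we count the gaps and the incompletely known time points that meet it. Apart from creating new rows, (T1) and (T3) change one counter. A transformation (T2) changes the counters of the rows that meet the gap, and all but two of these become zero and stay zero. When a counter becomes zero, we test the $H$ candidates for new cuts. Keeping the blocks in a search tree and the affected blocks in a priority queue costs $O(\log n)$ per operation. Maintaining the blocks thus takes total time $O(n\log n)$.

\paragraph{Cost of a Block.}
An \emph{instance} is the data structure of a block from the moment it is built until it is discarded or rebuilt. Its window has at most $\Delta+H$ rows. The set $Y$ takes finitely many values, which depend only on~$\phi$. So the automaton has size $2^{O(\Delta)}$, and recomputing a relation, an image, a set $F(s)$, or the possible labels in a slice takes time $2^{O(\Delta)}$.

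Suppose that the window finally contains $m$ time points. Then $O(m+1)$ slices are created during the instance's life. Each cell shrinks at most $|\Sigma|+1$ times, and each stored set shrinks at most $2^{O(\Delta)}$ times. Each creation or change causes a constant number of recomputations and at most one search in the tree. For (T2), the cells are found by walking along the slices, and each cell covered by the gap shrinks. The instance therefore costs $2^{O(\Delta)}(m+1)\log n$ in total.

\paragraph{Number of Instances.}
Fix a row. A block whose window contains this row is given by its endpoints and by whether it is the last block. So there are $O((\Delta+H)^2)$ such blocks. A block that disappears never returns, because cuts persist and $T(w)$ does not decrease.

The parameter of a block changes only $O(1)$ times. For $Y$, this is Theorem~\ref{thm:learner}. A set $F(s')$ changes at most once per iteration, hence at most $c_\phi$ times up to the moment when $Y=Z$. Afterwards, by Lemma~\ref{lem:correct}, it is the set of interfaces at $s'$ of the completions of~$w$. This set can only shrink, so it changes at most $2^{|\UU|}$ more times.

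Each row, and each time point, thus belongs to $O((\Delta+H)^2)$ instances. Summing the costs of all instances gives $2^{O(\Delta)}\,n\log n$. \qed

\section{Proofs of the Limits}
\label{app:limits}

We describe a deterministic one-tape Turing machine $M$ by an alphabet $\Gamma$ and a rule $\theta:\Gamma^3\to\Gamma$, in the usual way. A configuration is a word over $\Gamma$ with exactly one \emph{head symbol}. Each symbol of the next configuration is obtained by applying $\theta$ to the old symbol and its two neighbors, where a missing neighbor is the blank~$\sqcup$. If none of the three is a head symbol, then $\theta$ returns the middle one. The machine never moves left of its first square, and it accepts by producing the head symbol $\mathit{acc}$. Let $\mathit{init}(y)$ be its initial configuration on input~$y$.

The formulas below require that each event carries exactly one symbol of~$\Gamma$. Events that satisfy the proposition $\tick$ are \emph{ticks}, and all others are \emph{squares}. We write $\nabla\psi$ for $\Diamond_{[1,1]}\psi$, read as ``$\psi$ holds at the event below.'' A \emph{rule} is a formula $\psi$ imposed on all events, by the conjunct $\psi\wedge\Box\psi$. Rules that mention $a,a',a''$ are imposed for all $a,a',a''\in\Gamma$.

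\subsection{Proof of Theorem~\ref{thm:expspace}}

\paragraph{Upper Bounds.}
Treat $[0,T(w))$ as a single last block with $Y=Z$. The proof of Lemma~\ref{lem:correct} applies to it unchanged. So, for a time point $\tau$, the verdict $(\tau,b)$ is not determined iff some path through the slices to a final state labels $\tau$ with $\neg b$. We guess this path one transition at a time. By Lemma~\ref{lem:automaton}, this takes space polynomial in $T(w)$ and the input size. Savitch's theorem gives both bounds.

\paragraph{Lower Bounds.}
Let $M$ decide an EXPSPACE-complete language. From an input $y$, we compute binary numbers $h\geq|\mathit{init}(y)|$ and $\ell\geq1$ such that $M$ uses at most $h$ squares and $2^\ell$ steps. For a PSPACE-complete language, these numbers are polynomial in $|y|$ and can be written in unary. Put $t_1:=\ell$, $t_2:=t_1+h+1$, and $t_3:=t_2+\ell$.

The observation has ticks at $0$, $t_1$, $t_2$, and $t_3$. They are blank, and the one at $t_i$ carries the proposition~$q_i$. It also has ticks at $t_1+1,t_1+2,\dots$ that spell $\mathit{init}(y)$, and the last of these carries~$q_0$. All other propositions are false at these time points. No gap is removed.

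The formula depends only on $M$. It is the conjunction of $\nxt\neg\tick$, of $\Diamond(\mathit{acc}\wedge\neg\Diamond q_1\wedge\Diamond q_2)$, and of the following rules, where $o$ is an auxiliary proposition.
\begin{align}
&\tick\to(\neg\tick\until_{[1,1]}\tick),\qquad q_i\to\Box\neg q_i\quad(i=1,2,3) \label{r:ticks}\\
&q_0\to\Box(\tick\to\sqcup),\qquad (q_1\vee q_2)\to(\sqcup\until\tick) \label{r:blank}\\
&\neg\tick\wedge\Diamond q_1\to\nabla\big(o\wedge\nxt(\neg o\wedge\neg\tick)\big) \label{r:double}\\
&\neg\tick\wedge\neg\Diamond q_1\wedge\Diamond q_2\to\nabla\true \label{r:copy}\\
&\neg\tick\wedge\neg\Diamond q_2\wedge\Diamond q_3\to\nabla\true\vee\nxt(\neg\tick\wedge\nabla\true) \label{r:halve}\\
&q_3\to\nxt(\neg\tick\wedge\nxt\tick) \label{r:one}\\
&\neg\Diamond q_1\wedge\Diamond_{(1,\infty)}q_2\wedge\nxt\neg\tick\wedge a\wedge\nabla a'\wedge\nabla\nabla a''\to\nabla\nxt\theta(a,a',a'') \label{r:compute}
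\end{align}

Suppose that a completion satisfies the formula at time~$0$. By \eqref{r:ticks}, the ticks are exactly at the integers, and $\Diamond q_i$ holds exactly before~$t_i$. Let $N_r$ be the number of squares in row~$r$. We have $N_0\geq1$, and $N_{t_3}=1$ by~\eqref{r:one}. Rules \eqref{r:double}--\eqref{r:halve} give
\[
N_{r+1}\geq2N_r\ \ (r<t_1),\qquad N_{r+1}\geq N_r\ \ (t_1\leq r<t_2),\qquad N_{r+1}\geq N_r/2\ \ (t_2\leq r<t_3).
\]
Hence $2^\ell\leq N_{t_1}\leq\dots\leq N_{t_2}\leq2^\ell$. By \eqref{r:copy}, the rows $t_1,\dots,t_2$ have their events at the same fractional parts, so they form a grid with $2^\ell+1$ columns.

By \eqref{r:blank}, the first and last rows of this grid are blank, and between them the first column holds $\mathit{init}(y)$ padded with blanks. By \eqref{r:compute}, each further column holds the next configuration. Since $\mathit{acc}$ occurs in the grid, $M$ accepts~$y$.

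Conversely, let $M$ accept $y$. Start with one square. Up to row $t_1$, copy each square to the next row, mark the copy with $o$, and insert an unmarked square directly after it. Fill the grid with the computation. From row $t_2$ to row $t_3$, copy only every second square, and afterwards continue with ticks alone. With blanks outside the grid, this completion satisfies the formula.

Thus $(0,\false)$ is determined iff $M$ rejects~$y$. Both classes are closed under complement. \qed

\subsection{Proof of Theorem~\ref{thm:data}(i)}

It suffices to decide whether some completion of $w$ gives $\phi$ the value $b$ at a time point~$\tau$. The monitor then runs this test for all $\tau$ and $b$ after each message. Let $x$ be the variable of~$\phi$. Timestamps are irrelevant, so we consider untimed words.

In this proof, a demand is a finite partial function $g$ from $\N$ to $\Two^{\UU}$. An infinite word meets $g$ if, for each $d\in\dom g$ and $\chi=\alpha\until\beta$, the value $g(d)(\chi)$ tells whether $\beta$ holds at some position and $\alpha$ holds at all earlier positions, with $x$ bound to~$d$. Realizability is preserved by restrictions and by permutations of~$\N$. It therefore depends only on how many values are mapped to each element of $\Two^{\UU}$. By Dickson's lemma, the unrealizable count vectors are those above one of finitely many vectors. Since $\phi$ is fixed, realizability is decidable.

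We next define a \emph{move} from $g$ to $g'$ on a letter~$a$. The domain of $g'$ consists of $\dom g$, the value $0$, and the register values of~$a$. For each $d\in\dom g'$, we evaluate the subformulas bottom-up. Atoms are read from $a$, formulas in $\UU$ are read from $g'(d)$, and ${\downarrow^r}x.\,\psi$ gets the value that $\psi$ has for the content of register~$r$. For all $d\in\dom g$ and $\chi=\alpha\until\beta$, we require that $g(d)(\chi)$ equals the resulting value of $\beta\vee(\alpha\wedge\chi)$ for~$d$.

If $v$ meets $g'$, then the computed values are the truth values at the first position of $av$, and $av$ meets~$g$. Conversely, if $av$ meets $g$, then the truth values define a move on $a$ to a demand that $v$ meets.

We search a graph whose nodes pair a time point or gap of $w$ with a demand. The search starts at $\tau$ with the empty demand. At a time point, it makes one move on a letter that agrees with $w$ and advances to the next time point or gap. At $\tau$, this move must give $\phi$ the value~$b$. In a bounded gap, it either makes a move on an arbitrary letter or advances. It succeeds if it reaches the last gap with a realizable demand. By the previous paragraph, success is possible iff the desired completion exists.

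Let $C$ consist of $0$ and the finitely many values that occur in~$w$. Permutations of $\N$ that fix $C$ pointwise preserve the graph. Up to such permutations, a node has finitely many successors, and they are computable. This is because a letter matters only through its registers and its relations on $\dom g'$.

Say that a node is \emph{below} another if they belong to the same time point or gap and such a permutation maps the first demand to a restriction of the second. By Dickson's lemma, every infinite sequence of nodes contains a node that is below a later one. A move from a demand restricts to a move from any of its restrictions. So if a node reaches success in $m$ steps, then so does every node below it. Hence, on a shortest successful path, no node is below a later one. We unfold the graph into a tree and stop at each node that has an ancestor below it. This tree is finite by K\"onig's lemma, and it contains a successful path if there is one. \qed

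\subsection{Proof of Theorem~\ref{thm:data}(ii)}

Let $M$ accept an undecidable language. We begin with \MTLd{} with one variable, using one register and a unary predicate symbol~$p$. The formula is the conjunction of $\tick$, of $\Diamond\mathit{acc}$, and of the following rules.
\begin{align}
&\tick\to(\neg\tick\until_{[1,1]}\tick) \label{s:tick}\\
&\tick\to\sqcup,\qquad \mathit{idle}\to\tick,\qquad \neg\tick\to\nabla\neg\tick \label{s:square}\\
&\nxt\neg\tick\to{\downarrow}x.\,\big(\nxt\nabla p(x)\wedge\nabla\nxt p(x)\wedge\Box(p(x)\to\Box\neg p(x))\big) \label{s:exact}\\
&\nxt\tick\to\nabla(\sqcup\until\tick) \label{s:append}\\
&\nxt\neg\tick\wedge\Diamond\mathit{idle}\wedge\nxt a'\to\nxt\nabla a' \label{s:idle}\\
&\nxt\neg\tick\wedge\neg\Diamond\mathit{idle}\wedge a\wedge\nxt a'\wedge\nxt\nxt a''\to\nxt\nabla\theta(a,a',a'') \label{s:compute}
\end{align}

Consider a word that satisfies the formula. Its ticks divide it into rows. In \eqref{s:exact}, at most one later event satisfies $p(x)$. So if an event is followed by a square, then the event below this square directly follows the event below the first one. Together with \eqref{s:tick} and \eqref{s:square}, this shows that the $j$th square of the next row is below the $j$th square of a row. By \eqref{s:append}, any additional squares are blank.

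The value of $\Diamond\mathit{idle}$ is constant on a row. By \eqref{s:idle} and \eqref{s:compute}, each row is either copied or transformed by $\theta$, and then possibly extended by blanks. If the head leaves a row on the right, then no later row contains a head symbol. Hence, if the first row spells $\mathit{init}(y)$, the occurrence of $\mathit{acc}$ implies that $M$ accepts~$y$.

Given $y$, let $m:=|\mathit{init}(y)|$ and consider the following computable stream. Each unit interval contains a blank tick with $\mathit{idle}$, followed by $m$ equally spaced squares that spell $\mathit{init}(y)$. The events are numbered from~$0$. At event $i$, the register holds $i$, and $p$ is $\{i-m-2\}\cap\N$. Each message reveals the next event and removes the gap before it, if there is one.

If $M$ does not accept $y$, then $(0,\false)$ is determined once the second tick has arrived. If $M$ accepts $y$, then every observation of the stream has a completion that satisfies the formula. Finish the current row. Copy it to one more row with an idle tick, and append enough blanks. Then run $M$, with no further idle ticks. Keep the register values distinct. For each event that is followed by a square, let $p$ contain its register value at the event below that square. This agrees with the stream.

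So a sound monitor that eventually outputs every determined verdict outputs $(0,\false)$ on this stream iff $M$ does not accept~$y$. The complement of $M$'s language would then be recursively enumerable, a contradiction.

For MTL with past, replace \eqref{s:exact} by $\nxt\neg\tick\to\nabla\nxt\blacklozenge_{[1,1]}\true$, where $\blacklozenge_{[1,1]}\true$ states that there is an event exactly one time unit earlier. Let $\sigma<\sigma'$ be consecutive events, with $\sigma'$ a square. The successor of $\sigma+1$ is at most $\sigma'+1$, and it lies one time unit after an event. So it equals $\sigma'+1$. The rest of the argument is unchanged, without the data.

For untimed \MTLd{} with two variables, add the rule
\[
{\downarrow}x.\,\big(\Diamond p(x)\wedge\Box(p(x)\to\Box\neg p(x))\big).
\]
The event below an event is now the unique later event at which $p$ contains its register value. Accordingly, redefine $\nabla\psi:={\downarrow}x.\,\Diamond(p(x)\wedge\psi)$ for closed~$\psi$. Replace \eqref{s:tick} and \eqref{s:exact} by
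\[
\tick\to{\downarrow}x.\,\big(\neg\tick\until(\tick\wedge p(x))\big)
\quad\text{and}\quad
\nxt\neg\tick\to{\downarrow}x.\,\nxt\,{\downarrow}z.\,\Diamond\big(p(x)\wedge\nxt p(z)\big).
\]
These rules again state that the next tick is below a tick, and that consecutive events of a row have consecutive events below them. In the stream, $p$ is now $\{i-m-1\}\cap\N$ at event~$i$. In the satisfying completion, each register value belongs to $p$ exactly at the corresponding event of the next row. The same argument applies. \qed

\end{document}
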